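\documentclass[a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\K}{\mathcal K}
\newcommand{\J}{\mathfrak J}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\rr}{\hat\varrho}
\newcommand{\D}{\mathbf D}
\newcommand{\uD}{\overline{\mathbf D}}
\newcommand{\lD}{\underline{\mathbf D}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\id}{id}

\begin{document}
\title[Weyl laws for widths of Sobolev embeddings]{Weyl laws for Kolmogorov, Gel'fand, and linear widths of Sobolev embeddings in Euclidean measure spaces}
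\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Weyl law for the linear widths of the embedding of the Sobolev space $H^{\alpha,p}(\R^m)$ into $L^q_\nu$, for all $1<p,q<\infty$ in the regime of large smoothness. For every compactly supported finite measure $\nu$, the widths normalised at the classical rate converge, and the limit is given by an integral of the absolutely continuous part of $\nu$. For self-similar measures with the open set condition, the widths normalised at the rate given by the $L^q$-spectrum converge to a positive limit in the non-arithmetic case and are asymptotically periodic in the arithmetic case. The same holds for the Kolmogorov and Gel'fand widths whenever they have the order of the linear widths. The main case is $p<2<q$, where subdividing the domain loses a power of $n$. There we use mutually unbiased bases to transfer an optimal approximation to all larger ranks with asymptotically no loss in the constant.
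\end{abstract}

\keywords{Kolmogorov widths, Gel'fand widths, linear widths, Weyl law, Sobolev spaces, self-similar measures, mutually unbiased bases}
\subjclass[2020]{41A46; 46E35; 47B06; 28A80; 35P20}
\maketitle

\section{Introduction and statement of main results}

In this paper we study the exact asymptotics of the $n$-widths $d_n$ of Sobolev embeddings into $L^q_\nu$. The rate of decay is well understood. For the Lebesgue measure it is due to Ka\v sin \cite{Kas}, Ma\u{\i}orov \cite{Mai}, H\"ollig \cite{Hol} and others (cf.\ \cite{LGM,Vyb}). For general measures, upper bounds were given by Birman and Solomjak \cite{BS67}, Borzov \cite{Bor}, and Kesseb\"ohmer and Niemann \cite{KN}. Kesseb\"ohmer and Wiegmann \cite{KW} then expressed $\limsup\log d_n/\log n$ through the $L^q$-spectrum of $\nu$.

For $p=q=2$ the widths are determined by the eigenvalues of a differential operator, and one has a \emph{Weyl law} $d_n\sim Cn^{-\kappa}$. See \cite{BS80} for measures with an absolutely continuous part, and \cite{KL,SV,NS,W26} for self-similar measures. Outside Hilbert space much less is known. In dimension one and for $q\le p$, the widths are described by a nonlinear eigenvalue problem \cite{Pin,BT} (see also \cite{EL}), and Hilbert space methods extend to $p=2$, $q=\infty$ \cite{CKS}. For $1<p<2<q<\infty$ we know of no result on the existence of $\lim n^\kappa d_n$, even for the Lebesgue measure on the circle. Here we prove Weyl laws for all $1<p,q<\infty$, both for the Lebesgue measure and for self-similar measures.

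When there is no formula for the constant, Weyl laws are usually proved by cutting the domain into pieces and treating each piece separately (cf.\ \cite{LMN}). For $p<2<q$ this does not even give the correct order, because a good approximation must spread the error made on one piece over all the others. Our main step, Proposition \ref{prop:amp}, achieves this spreading with asymptotically no loss. It conjugates many copies of a given approximation by mutually unbiased bases. A related tensor product was used by Fickus and Mayo \cite{FM} to construct equiangular tight frames. We combine this step with the piecewise polynomial approximation and the perturbation method of Birman and Solomjak, with Ma\u{\i}orov's discretisation, and with the renewal theorem.

\subsection{Sobolev spaces}
All spaces are real, and $p'=p/(p-1)$. We fix $m\in\N$ and real numbers $p,q,\alpha$ with
\begin{equation}\label{eq:standing}
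1<p,q<\infty,\qquad \rr\coloneqq\alpha-m/p>0,
\end{equation}
and put $\varrho\coloneqq q\rr$. We equip the Sobolev space $H^{\alpha,p}(\R^m)$ with the norm $\|(1-\Delta)^{\alpha/2}u\|_{L^p}$. For $\alpha\in\N$ this is $W^{\alpha,p}(\R^m)$ with an equivalent norm. Asymptotic constants depend on the norm, and our results refer to this one. Let $g$ be the Bessel kernel, with Fourier transform $(1+|\xi|^2)^{-\alpha/2}$. By \eqref{eq:standing}, $g*f$ is continuous for $f\in L^p$. For a finite Borel measure $\nu$ with compact support, we identify the embedding $H^{\alpha,p}\to L^q_\nu$ with
\[
T_\nu\colon L^p(\R^m)\to L^q_\nu,\qquad f\mapsto g*f .
\]

\subsection{The $n$-widths and their exponents}
For a bounded operator $T\colon X\to Y$ and a real number $n\ge0$, the \emph{Kolmogorov, Gel'fand, and linear widths} are
\begin{gather*}
d_n^K(T)\coloneqq\inf_{\dim V\le n}\ \sup_{\|x\|\le1}\dist(Tx,V),\qquad
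d_n^G(T)\coloneqq\inf_{\codim V\le n}\|T|_V\|,\\
d_n^L(T)\coloneqq\inf_{\rank A\le n}\|T-A\| .
\end{gather*}
As is usual for trace operators, the functionals in the last two definitions act on $X$. In \cite{KW} they act on $Y$. The two conventions agree if $X$ is reflexive and $T$ is injective, as for the periodic embedding in Theorem \ref{thm:A}.

For $\star\in\{K,G,L\}$ we define $\gamma_\star$ by the following table.
\[
\begin{array}{ll|c|c|c}
 & &\gamma_K&\gamma_G&\gamma_L\\ \hline
\text{Case I:}&q\le p&1/p-1/q&1/p-1/q&1/p-1/q\\
\text{Case II:}&p\le q\le2&0&1/p-1/q&0\\
\text{Case III:}&2\le p\le q&1/p-1/q&0&0\\
\text{Case IV:}&p<2<q&1/2-1/q&1/p-1/2&\min\{\gamma_K,\gamma_G\}
\end{array}
\]
We say that $\star$ is \emph{of linear type} if $\gamma_\star=\gamma_L$. Thus $L$ is always of linear type, $K$ is of linear type if and only if $q\le\max\{p,p'\}$, and $G$ is of linear type if and only if $p\ge\min\{q,q'\}$. For every pair $(p,q)$, at least two of the three widths are of linear type.

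\subsection{Self-similar measures and the $L^q$-spectrum}
Let $(S_i)_{i\in I}$, $2\le\card I<\infty$, be contracting similarities of $\R^m$ with ratios $r_i$ and attractor $\K$. We assume the \emph{open set condition}: the images of some non-empty open set $U$ are disjoint subsets of $U$. Given a positive probability vector $(\nu_i)$, let $\nu=\sum_i\nu_i\,\nu\circ S_i^{-1}$ be the self-similar probability measure. Define $s\in(0,1)$, $\pi_i$ and $\sigma$ by
\[
\pi_i\coloneqq(\nu_ir_i^\varrho)^s,\qquad\sum_i\pi_i=1,\qquad\sigma\coloneqq\frac1{qs}.
\]
The $L^q$-spectrum $\beta_\nu$ satisfies $\sum_i\nu_i^tr_i^{\beta_\nu(t)}=1$ (see \cite{Rie}). Hence $\beta_\nu(s)=\varrho s$, so $s$ and $\sigma$ are the numbers $s_\varrho$ and $\overline S_\varrho$ of \cite{KW}. Let $\mu$ be the self-similar probability measure with weights $(\pi_i)$. We are in the \emph{arithmetic case with span $h>0$} if the numbers $\log\pi_i$ generate the group $h\Z$, and in the \emph{non-arithmetic case} if they generate a dense subgroup of $\R$.

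Our condition of large smoothness is
\begin{equation}\label{eq:large}
\sigma>1/p'\quad\text{whenever }\star\ne K\text{ and }\gamma_\star>0 .
\end{equation}
Since $\sigma>1/q$, for widths of linear type this is a restriction only when $p<2$ and $q>p'$.

\subsection{Main results}

\begin{thm}[Arbitrary measures]\label{thm:A}
Let $s=m/(m+\varrho)$ and $\sigma=1/(qs)=\alpha/m-1/p+1/q$. Let $\star$ be of linear type, and assume \eqref{eq:standing} and \eqref{eq:large}. Then there is $C_\star=C_\star(m,\alpha,p,q)\in(0,\infty)$ such that, for every finite Borel measure $\omega$ on $\R^m$ with compact support,
\[
\lim_{n\to\infty}n^{\sigma+\gamma_\star}\,d_n^\star(T_\omega)=C_\star\Big(\int\psi^s\,dx\Big)^\sigma ,
\]
where $\psi$ is the density of the absolutely continuous part of $\omega$. For the embedding $H^{\alpha,p}(\R^m/\Z^m)\to L^q(\R^m/\Z^m)$ the corresponding limit exists and equals $C_\star$.
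\end{thm}

For singular measures this limit is zero. The next theorem gives the leading term for self-similar measures.

\begin{thm}[Self-similar measures]\label{thm:B}
Let $\nu$ be a self-similar measure with the open set condition, and let $s,\sigma,\mu$ be associated with it as above. Let $\star$ be of linear type, assume \eqref{eq:standing} and \eqref{eq:large}, and put $\kappa\coloneqq\sigma+\gamma_\star$.
\begin{enumerate}
\item In the non-arithmetic case the limit $C_{\star,\nu}\coloneqq\lim_{n\to\infty}n^\kappa d_n^\star(T_\nu)$ exists in $(0,\infty)$. For every continuous $\psi\ge0$ on $\K$ and $\omega=\psi\nu$ we have
\begin{equation}\label{eq:weyl}
\lim_{n\to\infty}n^\kappa d_n^\star(T_\omega)=C_{\star,\nu}\Big(\int\psi^s\,d\mu\Big)^\sigma .
\end{equation}
\item Suppose in addition that $\nu$ is the normalised Hausdorff measure on $\K$, that is, $\nu_i=r_i^{\dim\K}$. Then $\mu=\nu$, and \eqref{eq:weyl} holds for every finite Borel measure $\omega$ on $\K$, where $\psi\nu$ is the part of $\omega$ that is absolutely continuous with respect to $\nu$.
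\item In the arithmetic case with span $h$ there is an $h$-periodic function $\Phi$, bounded away from $0$ and $\infty$, such that for all but countably many $y\in\R$
\[
n^\kappa d_n^\star(T_\nu)\to\Phi(y)\qquad\text{for }n=e^{y+jh},\ j\in\N,\ j\to\infty .
\]
\end{enumerate}
\end{thm}

\begin{rem}\label{rem:main}
\begin{enumerate}
\item If $\star$ is not of linear type, we do not prove that the limit exists. Our proof still gives Theorem \ref{thm:A} and Theorem \ref{thm:B} (1), (2) for the upper and the lower limit separately, each with its own constant in $(0,\infty)$. The only missing ingredient is the finite-dimensional Proposition \ref{prop:amp}.
\item The proof does not give the values of the constants, nor does it decide whether $\Phi$ is constant.
\item Condition \eqref{eq:large} cannot be omitted. For the Lebesgue measure with $p<2$, $q>p'$ and $\sigma<1/p'$, the Gel'fand and linear widths have the larger order $n^{-\sigma p'/2}$ (see \cite{Vyb}). The formulae for these two widths in \cite{KW} therefore need such a restriction as well.
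\end{enumerate}
\end{rem}

\subsection{Outline}
Section \ref{sec:pre} recalls the finite-dimensional estimates and the method of discretisation. Section \ref{sec:sums} bounds the widths of large direct sums. Section \ref{sec:loc} compares $T_\nu$ with a direct sum of multiples of one operator. Section \ref{sec:ren} combines these results with the renewal theorem.

\section{Preliminaries}\label{sec:pre}

We fix $\star$ and write $d_n=d_n^\star$ and $\gamma=\gamma_\star$. Constants $C$ may depend on $m,\alpha,p,q$ and on the self-similar system. We use the standard facts that $d_0(T)=\|T\|$, that $d_n(T)=0$ if $\rank T\le n$, and that
\[
d_n(ATB)\le\|A\|\,d_n(T)\,\|B\|,\qquad d_{n+n'}(T+T')\le d_n(T)+d_{n'}(T').
\]
For a matrix $T$ and its transpose, acting between the dual spaces, we have $d_n^G(T)=d_n^K(T^\top)$ and $d_n^L(T)=d_n^L(T^\top)$.

A direct sum $\bigoplus_iT_i$ always acts from the $\ell_p$-sum of the domains to the $\ell_q$-sum of the target spaces. We write $T^{\oplus M}$ for the sum of $M$ copies of $T$, and $\id_N$ for the identity $\ell_p^N\to\ell_q^N$.

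Put $\beta\coloneqq\max\{1/q,1/p'\}$ if $\star\ne K$ and $\gamma>0$, and $\beta\coloneqq1/q$ otherwise. Then $\beta+\gamma>0$, and \eqref{eq:large} says that $\sigma>\beta$.

\begin{lem}[{\cite{Kas,Glu}; cf.\ \cite[Chapter 14]{LGM}, \cite{Vyb}}]\label{lem:fin}
For all $N\in\N$ and $n>0$,
\[
d_n(\id_N)\le C(N/n)^\beta n^{-\gamma}\qquad\text{and}\qquad d_N(\id_{2N})\ge C^{-1}N^{-\gamma}.
\]
\end{lem}

For $\gamma\le0$ the upper bound follows from $\|\id_N\|=N^{-\gamma}$. For $\gamma>0$ it follows from the Ka\v sin--Gluskin estimates
\[
d_n^K(\id_N)\le C(N^{1/q}n^{-1/2})^{\gamma_K/(1/2-1/q)},\qquad d_n^L(\id_N)\le CN^{\max\{1/q,1/p'\}}n^{-1/2}
\]
and from duality.

We say that an operator has \emph{size $(N,c)$} if it is zero or equals $A\id_{N'}B$ with $N'\le N$ and $\|A\|\|B\|\le c$.

\begin{lem}[Discretisation]\label{lem:disc}
Let $\tau>\beta$ and $b,c>0$. If $R_k$ has size $(b2^k,c2^{-k\tau})$ for every $k\in\Z$, then $d_n(\sum_kR_k)\le C_\tau\,c\,b^\tau n^{-\tau-\gamma}$ for all $n>0$.
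\end{lem}

\begin{proof}
The series converges in norm, since $\|\id_N\|\le N^\beta$. Choose $k_0$ with $b2^{k_0}\le n/4<b2^{k_0+1}$. The terms with $k\le k_0$ have total rank at most $n/2$. Take $\eps>0$ with $\eps(\beta+\gamma)<\tau-\beta$, and put $n_j\coloneqq(2^\eps-1)2^{-\eps j}n/2$ for $j\geq1$. Then $\sum_jn_j=n/2$, and Lemma \ref{lem:fin} gives
\[
d_n\Big(\sum_kR_k\Big)\le\sum_{j\ge1}d_{n_j}(R_{k_0+j})\le C_\tau c\,2^{-k_0\tau}n^{-\gamma}\sum_{j\ge1}2^{-j(\tau-\beta-\eps(\beta+\gamma))}.
\]
Finally, $2^{-k_0}<8b/n$.
\end{proof}

\section{Unbiased bases and widths of direct sums}\label{sec:sums}

Orthogonal $M\times M$ matrices $W_1,\dots,W_N$ are \emph{mutually unbiased} if all entries of $W_j^\top W_i$ equal $\pm M^{-1/2}$ whenever $i\ne j$. We use two known constructions.

The first is due to Wocjan and Beth \cite{WB}. Fix $N$. For all large $r$ there are $N$ partitions of a set of $r^2$ points into blocks of size $r$ such that blocks from different partitions meet in exactly one point \cite{CES}. If $r-1$ is a prime congruent to $3$ modulo $4$, Paley's construction gives a Hadamard matrix of order $r$. Placing its normalised columns on each block yields $N$ mutually unbiased matrices of order $r^2$. By the prime number theorem for progressions, the ratio of consecutive admissible $r$ tends to $1$.

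The second comes from Kerdock sets: if $b$ is a power of $4$, there are $b/2+1$ mutually unbiased matrices of order $b$ \cite{CCKS}.

On the curve $q=p'$ we shall need unbiased matrices with the further property \eqref{eq:diffuse} below. For $q\ne p'$ the first construction suffices.

\begin{lem}\label{lem:mub}
Let $1<p<2$, $N\ge2$ and $\eps>0$. There is an increasing sequence of integers $M$, with consecutive ratios tending to $1$, and for each of them there are mutually unbiased matrices $W_1,\dots,W_N$ of order $M$ such that
\begin{equation}\label{eq:diffuse}
|\langle W_ix,W_jy\rangle|\le\eps M^{1/2-1/p}
\end{equation}
whenever $i\ne j$, $\|x\|_p,\|y\|_p\le1$ and $\|x\|_\infty,\|y\|_\infty\le M^{-1/(4p)}$.
\end{lem}

\begin{proof}
\emph{Step 1: construction.} Fix a large power $b$ of $4$. From the Kerdock system select disjoint families $\mathcal O_1,\dots,\mathcal O_N$ of $J\coloneqq\lfloor b/(2N)\rfloor$ matrices each. Let $V_1,\dots,V_N$ be mutually unbiased of order $M_0=r^2$, and put $M\coloneqq bM_0$. Choose $O_{i,a}\in\mathcal O_i$, $1\le a\le M_0$, independently and uniformly at random. The matrices
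\[
W_i\coloneqq(V_i\otimes I_b)\operatorname{diag}(O_{i,1},\dots,O_{i,M_0})
\]
are mutually unbiased for every outcome. We show that, for fixed $i\ne j$, \eqref{eq:diffuse} holds with probability tending to $1$ as $r\to\infty$.

Write $\E_O$ for the average over $\mathcal O_i$. Then
\begin{equation}\label{eq:fourth}
\E_O\|O^\top z\|_4^4\le(2/J)\|z\|_2^4,\qquad z\in\R^b .
\end{equation}
Indeed, the spaces $\{ODO^\top: D\text{ diagonal with trace }0\}$, $O\in\mathcal O_i$, are pairwise orthogonal for the Hilbert--Schmidt product. For a unit vector $z$, the projection of $zz^\top$ onto such a space has squared norm $\|O^\top z\|_4^4-1/b$. Bessel's inequality gives $\sum_O\|O^\top z\|_4^4\le1+J/b$.

\emph{Step 2: replacing the random matrices by averages.} We write vectors in $\R^M$ as $x=(x_a)_{a\le M_0}$ with $x_a\in\R^b$. Let
\begin{align*}
D_k&\coloneqq\{x:\|x\|_\infty\le1,\ \|x\|_1\le k\},\\
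\overline D_{i,k}&\coloneqq\Big\{(\E_O\,Ox_{a,O})_a:\ \|x_{a,O}\|_\infty\le1,\ \sum_a\E_O\|x_{a,O}\|_1\le k\Big\}.
\end{align*}
Put $\phi_\tau(z)\coloneqq\sum_a\sum_{l=1}^b\big(|(O_{i,a}^\top z_a)_l|-\tau\big)_+$. By linear programming duality,
\begin{align*}
\|z\|_{(k)}&\coloneqq\max_{x\in D_k}\sum_a\langle O_{i,a}x_a,z_a\rangle=\min_{\tau\ge0}\big(k\tau+\phi_\tau(z)\big),\\
\|z\|_{[k]}&\coloneqq\max_{X\in\overline D_{i,k}}\langle X,z\rangle=\min_{\tau\ge0}\big(k\tau+\E\phi_\tau(z)\big).
\end{align*}
Both norms are at most $k\max_a\|z_a\|_2$.

Let $\mathsf H\coloneqq M_0^{1/2}V_j^\top V_i\otimes I_b$ and $\mathcal Z\coloneqq\{\mathsf H^\top Y:\sum_a\|Y_a\|_2\le1\}$, and fix $\delta>0$. The set $\mathcal Z$ is not random, and it lies in the absolutely convex hull of $M$ vectors with entries in $\{0,\pm\sqrt b\}$. By Hoeffding's inequality, each of its points is within $\delta/2$, in the norm $\max_a\|z_a\|_2$, of an average of $O(\log M)$ of these vectors and their negatives (Maurey's empirical method). So $\mathcal Z$ contains a $\delta$-net with $\exp(O(\log^2M))$ points.

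For $z\in\mathcal Z$, $\phi_\tau(z)$ is a sum of independent variables with values in $[0,\sqrt b]$. By Chernoff's bound it exceeds $2\E\phi_\tau(z)+\delta k$ with probability at most $e^{-\delta k/\sqrt b}$. Apply this to each point $z$ of the net and each integer $k\in[M^{1/4}/2,2M]$, with $\tau$ the minimiser for $\|z\|_{[k]}$. With probability tending to $1$ we obtain, for all these $k$,
\begin{equation}\label{eq:ideal}
\|z\|_{(k)}\le2\|z\|_{[k]}+4\delta k,\qquad z\in\mathcal Z .
\end{equation}
The same holds with $i$ and $j$ interchanged. We assume both events.

Let $k,k'$ be in this range, $x\in D_k$ and $y\in D_{k'}$, and put $Y\coloneqq(O_{j,a}y_a)_a$. Apply \eqref{eq:ideal} to $\mathsf H^\top Y/k'$, and let $\overline X\in\overline D_{i,k}$ be a maximiser on the right-hand side. Then apply the interchanged inequality to $\mathsf H\overline X/k$. This gives $\overline Y\in\overline D_{j,k'}$ with
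\[
M_0^{1/2}\langle W_ix,W_jy\rangle\le2\langle\mathsf H\overline X,Y\rangle+4\delta kk'\le4\langle\mathsf H\overline X,\overline Y\rangle+12\delta kk'.
\]
The dual form of \eqref{eq:fourth} shows that $\overline X$ has norm at most $(2/J)^{1/4}k^{3/4}$ in $\ell_{4/3}(\ell_2^b)$, and likewise for $\overline Y$. The operator $\mathsf H$ has norm $1$ from $\ell_1(\ell_2^b)$ to $\ell_\infty(\ell_2^b)$, and norm $M_0^{1/2}$ on $\ell_2(\ell_2^b)$. By interpolation, its norm from $\ell_{4/3}(\ell_2^b)$ to $\ell_4(\ell_2^b)$ is at most $M_0^{1/4}$. With $\lambda\coloneqq kk'/M$ we get
\[
|\langle W_ix,W_jy\rangle|\le M^{1/2}\big(4(2/J)^{1/2}b^{1/4}\lambda^{3/4}+12\delta b^{1/2}\lambda\big).
\]
Given $\eps'>0$, we choose first $b$ and then $\delta$ so that both coefficients are at most $\eps'$. We also have the bounds $M^{-1/2}\|x\|_1\|y\|_1$ and $\|x\|_2\|y\|_2$. Hence
\begin{equation}\label{eq:rect}
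|\langle W_ix,W_jy\rangle|\le M^{1/2}\min\{\lambda,\ \lambda^{1/2},\ \eps'(\lambda^{3/4}+\lambda)\}.
\end{equation}

\emph{Step 3: general vectors.} Let $x,y$ be as in the statement, and let $2^{u_0}\le M^{1/4}<2^{u_0+1}$. Order the entries of $x$ by decreasing modulus. Group together the first $2^{u_0}$ entries, and then those with rank in $(2^{u-1},2^u]$ for each $u>u_0$. This gives
\[
x=\sum_{u\ge u_0}\xi_u2^{-u/p}x^u,\qquad x^u\in D_{2^u},\quad\xi_u\geq0,\quad\sum_u\xi_u^p\le5 ,
\]
where only terms with $2^u\le2M$ occur. Since $p<2$, we have $\sum_u\xi_u^2\le C$. Decompose $y$ in the same way, apply \eqref{eq:rect}, and use the Cauchy--Schwarz inequality for each fixed value of $u+u'$. We obtain
\[
|\langle W_ix,W_jy\rangle|\le CM^{1/2-1/p}\sum_{\lambda\in M^{-1}2^{\Z}}\lambda^{-1/p}\min\{\lambda,\ \lambda^{1/2},\ \eps'(\lambda^{3/4}+\lambda)\}.
\]
As $1/2<1/p<1$, the sum tends to $0$ with $\eps'$, uniformly in $M$.
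\end{proof}

\begin{prop}[Amplification]\label{prop:amp}
Let $\star$ be of linear type, $k\in\N$ and $\eta>0$. There is $N_0$ with the following property. If $N\ge N_0$, $Z=Z_1\oplus\dots\oplus Z_N$ with $Z_i\colon\ell_p^k\to\ell_q^k$, and $n\ge0$, then
\[
\limsup_{M\to\infty}M^\gamma\,d_{(n+\eta N)M}(Z^{\oplus M})\le(1+\eta)\,d_n(Z).
\]
\end{prop}

\begin{proof}
In Cases I--III we have $\gamma=-(1/q-1/p)_+$. Using an optimal subspace or operator in each of the $M$ copies gives $d_{nM}(Z^{\oplus M})\le M^{-\gamma}d_n(Z)$.

Now let $p<2<q$. After transposing if necessary, we may assume that $q\le p'$ and $\star\in\{K,L\}$. Then $\gamma=1/2-1/q$ and $q'\ge p$. Take $W_1,\dots,W_N$ from Lemma \ref{lem:mub} with $\eps\coloneqq\eta/(2k^2N^2)$. The ratios of consecutive orders tend to $1$, and $Z^{\oplus M}$ is a compression of $Z^{\oplus M'}$ for $M\le M'$. So it suffices to treat these orders $M$, with the index $(n+\eta N/2)M$. Put $\theta\coloneqq d_n(Z)$. All $o(1)$ terms refer to $M\to\infty$ with $Z$ fixed, and are uniform on unit balls.

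\emph{The spreading inequality.} Identify $Z^{\oplus M}$ with $Z\otimes I$ on $\R^{kN}\otimes\R^M$. Let $Q_i$ be the projection of $\R^{kN}$ onto its $i$-th block. The orthogonal matrix
\[
W\coloneqq\sum_iQ_i\otimes W_i
\]
commutes with $Z\otimes I$. We use indices $l=(i,a)$ with $i\le N$ and $a\le M$. Every vector can be written as $x=\sum_lx_l\otimes e_a$ with $x_l=Q_ix_l$. With $w_l\coloneqq W_ie_a$ we have $W(x_l\otimes e_a)=x_l\otimes w_l$, and for any $z\in\R^{kN}$
\begin{equation}\label{eq:split}
W^\top(z\otimes w_l)=Q_iz\otimes e_a+\Gamma_lz,\qquad\Gamma_lz\coloneqq\sum_{j\ne i}Q_jz\otimes W_j^\top w_l .
\end{equation}
We claim that for every index set $\Lambda$ and all $z_l\in\R^{kN}$,
\begin{equation}\label{eq:spread}
\Big\|\sum_{l\in\Lambda}\Gamma_lz_l\Big\|_q\le M^{-\gamma}c_\Lambda^{1/q}\Big(\sum_{l\in\Lambda}\|z_l\|_q^{q'}\Big)^{1/q'},
\end{equation}
where $c_\Lambda\coloneqq\min\{N,\,1+M^{-1/2}\card\Lambda\}$.

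To see this, fix $j$ and consider the matrix with columns $W_j^\top w_l$, where $l=(i,a)\in\Lambda$ and $i\ne j$. Its entries are $\pm M^{-1/2}$. Its Gram matrix has norm at most $c_\Lambda$, because the $w_l$ come from $N$ orthonormal bases and distinct $w_l$ have inner products of modulus at most $M^{-1/2}$. By the Riesz--Thorin theorem, its norm from $\ell_{q'}$ to $\ell_q$ is at most $M^{-\gamma}c_\Lambda^{1/q}$. Applying this to each coordinate of $\R^{kN}$ bounds the left-hand side of \eqref{eq:spread} by $M^{-\gamma}c_\Lambda^{1/q}\|(\sum_l|z_l|^{q'})^{1/q'}\|_q$. Since $q\ge q'$, Minkowski's inequality proves the claim.

For $\|x\|_p\le1$ let $\Lambda(x)\coloneqq\{l:\|x_l\|_p^p>M^{-1/4}\}$. Then
\begin{equation}\label{eq:head}
\card\Lambda(x)\le M^{1/4},\qquad\sum_{l\notin\Lambda(x)}\|x_l\|_p^{r}=o(1)\quad\text{for each }r>p .
\end{equation}

\emph{The case $\star=K$.} Let $V$ be an optimal subspace for $Z$. The space $V'\coloneqq W^\top(V\otimes\R^M)$ has dimension at most $nM$. Given $\|x\|_p\le1$, choose $z_l\in Zx_l+V$ with $\|z_l\|_q\le\theta\|x_l\|_p$. Then
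\[
Zx_l\otimes e_a=W^\top(Zx_l\otimes w_l)\in W^\top(z_l\otimes w_l)+V'.
\]
By \eqref{eq:split}, $(Z\otimes I)x$ is congruent modulo $V'$ to $\sum_{l\in\Lambda(x)}\Gamma_lz_l+y$, where
\[
y\coloneqq\sum_{l\in\Lambda(x)}Q_iz_l\otimes e_a+\sum_{l\notin\Lambda(x)}Zx_l\otimes e_a .
\]
By \eqref{eq:spread}, \eqref{eq:head} and $q'\ge p$, we have $\|\sum_{l\in\Lambda(x)}\Gamma_lz_l\|_q\le(1+o(1))M^{-\gamma}\theta$. The terms of $y$ have disjoint supports, so $\|y\|_2\le\sqrt k\,\theta+o(1)$. Lemma \ref{lem:fin}, applied to $\ell_2^{kNM}\to\ell_q^{kNM}$, gives a subspace of dimension at most $\eta NM/2$ that approximates every $y$ in $\ell_q$ to within $C_{k,\eta}(NM)^{-\gamma}\|y\|_2$. Adding it to $V'$ we get
\[
M^\gamma d_{(n+\eta N/2)M}(Z^{\oplus M})\le(1+\sqrt k\,C_{k,\eta}N^{-\gamma})\theta+o(1).
\]
This proves the assertion when $N_0$ is large.

\emph{The case $\star=L$.} Write $Z=A+E$ with $\rank A\le n$ and $\|E\|=\theta$. Then
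\[
Z\otimes I=W^\top(A\otimes I)W+\sum_iQ_iEQ_i\otimes I+E^\circ,\qquad E^\circ\coloneqq\sum_{i\ne j}Q_jEQ_i\otimes W_j^\top W_i .
\]
The first term has rank at most $nM$. The second has size $(kNM,k\theta)$, so its width of index $\eta NM/2$ is at most $C_{k,\eta}(NM)^{-\gamma}\theta$. For large $N_0$ this is at most $(\eta/2)M^{-\gamma}\theta$. It remains to show that
\begin{equation}\label{eq:Ecirc}
\|E^\circ\|\le(1+\eta/2+o(1))M^{-\gamma}\theta .
\end{equation}
Note that $E^\circ x=\sum_l\Gamma_lEx_l$. If $q<p'$, apply \eqref{eq:spread} to $\Lambda(x)$ and to its complement. Since $q'>p$, \eqref{eq:head} gives \eqref{eq:Ecirc}.

If $q=p'$, let $\|x\|_p,\|y\|_p\le1$. Split $x=x'+x''$ and $y=y'+y''$, where $x'$ and $y'$ are the parts indexed by $\Lambda(x)\cup\Lambda(y)$. The transpose $E^\top\colon\ell_p\to\ell_q$ has norm $\theta$, and $(E^\circ)^\top=(E^\top)^\circ$. Hence \eqref{eq:spread} gives
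\[
|\langle E^\circ x',y''\rangle|+|\langle E^\circ x'',y'\rangle|\le(1+o(1))M^{-\gamma}\theta\big(\|x'\|_p\|y''\|_p+\|x''\|_p\|y'\|_p\big).
\]
The last bracket is at most $1$, by the Cauchy--Schwarz inequality and $p<2$. The entries of $E^\circ$ have modulus at most $\theta M^{-1/2}$, so
\[
|\langle E^\circ x',y'\rangle|\le\theta M^{-1/2}(2kM^{1/4})^{2/q}=o(1)M^{-\gamma}\theta .
\]
Finally, apply \eqref{eq:diffuse} once for each entry of $E$ outside the diagonal blocks. This gives $|\langle E^\circ x'',y''\rangle|\le k^2N^2\eps M^{-\gamma}\theta=(\eta/2)M^{-\gamma}\theta$, and \eqref{eq:Ecirc} follows.
\end{proof}

\section{Poincar\'e inequalities and localisation}\label{sec:loc}

In this section $\star$ need not be of linear type. We fix a self-similar measure $\nu$ with the open set condition, assume \eqref{eq:large}, and put $\kappa=\sigma+\gamma>0$.

For a finite word $w$ over $I$, let $S_w$ be the corresponding composition and $r_w,\nu_w,\pi_w$ the corresponding products. An \emph{antichain} is a set of words none of which is a prefix of another. A \emph{stopping set} is a finite maximal antichain $P$; it satisfies $\sum_{w\in P}\pi_w=1$. For each $k$, the words with $2^{-k-1}<\pi_v\le2^{-k}$ form at most $C$ antichains. Hence
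\begin{equation}\label{eq:count}
\mathcal N(t)\coloneqq\card\{v:\pi_v>t\}\le C/t,\qquad t>0 .
\end{equation}

Fix a closed ball $B$ that contains $\K$ in its interior and satisfies $S_iB\subset B$ for all $i$. By Schief's theorem \cite{Sch}, we may choose the set $U$ in the open set condition with $U\cap\K\ne\emptyset$, and we may assume $U\subset B$. Put $U_w\coloneqq S_wU$ and $B_w\coloneqq S_wB$. There is a word $v$ with $S_v\K\subset U$, and almost every address contains $v$. So $\nu(U)=\mu(U)=1$, and therefore $\nu|_{U_w}=\nu_w\,\nu\circ S_w^{-1}$.

Let $\K_w$ be $S_w\K$ minus all sets $S_v\K$ with $v$ of the same length as $w$ and lexicographically smaller. These \emph{cells} form nested Borel partitions of $\K$, and $\K_w=U_w$ up to sets that are null for $\nu$ and $\mu$.

Fix an integer $\ell>\alpha+1$ and $p_0\in(1,p)$ with $\alpha>m/p_0$. For a closed ball $B'$, let $\osc(u,B')$ be the distance in $C(B')$ from $u$ to the polynomials of degree less than $\ell$. Let $f^*\coloneqq(\mathcal M|f|^{p_0})^{1/p_0}$, where $\mathcal M$ is the Hardy--Littlewood maximal operator. Then $\|f^*\|_p\le C\|f\|_p$. Put $g_r(x)\coloneqq r^{\alpha-m}g(x/r)$.

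\begin{lem}\label{lem:osc}
Let $B'$ be a closed ball of radius $a$, let $\Omega$ be open, and let $0<r\le1$. Then $\osc(g*f,B')\le Ca^\alpha\inf_{B'}f^*$, and
\[
\osc\big(g*f-g_r*(\1_\Omega f),B'\big)\le C\min\Big\{1,\ \frac ar+\frac a{\dist(B',\Omega^c)}\Big\}\,a^\alpha\inf_{B'}f^* .
\]
\end{lem}

\begin{proof}
Let $\mathsf h_\tau$ be the Gaussian with Fourier transform $e^{-\tau^2|\xi|^2}$. Then
\[
g_r=\frac2{\Gamma(\alpha/2)}\int_0^\infty e^{-\tau^2/r^2}\tau^{\alpha-1}\mathsf h_\tau\,d\tau .
\]
Suppose that $f$ vanishes at all points whose distance from $B'$ is less than $\delta\ge0$. We claim that
\begin{equation}\label{eq:heat}
\osc(\mathsf h_\tau*f,B')\le C\min\{1,\tau/\delta\}\min\{(a/\tau)^{m/p_0},(a/\tau)^\ell\}\inf_{B'}f^* .
\end{equation}
For $x\in B'$ and $j\in\{0,\ell\}$ we have $|\nabla^j\mathsf h_\tau*f(x)|\le C\min\{1,\tau/\delta\}\tau^{-j}\,\mathsf h_{2\tau}*|f|(x)$. Let $y\in B'$. If $\tau\le a$, then $\mathsf h_{2\tau}(x-\cdot)\le C(a/\tau)^m\mathsf h_{4a}(y-\cdot)$, and Jensen's inequality gives $\mathsf h_{2\tau}*|f|(x)\le C(a/\tau)^{m/p_0}f^*(y)$. Here we use $j=0$. If $\tau\ge a$, then $\mathsf h_{2\tau}*|f|(x)\le C\mathsf h_{4\tau}*|f|(y)\le Cf^*(y)$, and we use Taylor's formula with $j=\ell$. This proves \eqref{eq:heat}.

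Now write
\[
g*f-g_r*(\1_\Omega f)=g*(\1_{\Omega^c}f)+(g-g_r)*(\1_\Omega f),
\]
and note that $|e^{-\tau^2}-e^{-\tau^2/r^2}|\le\min\{1,\tau/r\}$. Both assertions follow by integrating \eqref{eq:heat}, since $m/p_0<\alpha$ and $\alpha+1<\ell$.
\end{proof}

Fix a bounded projection of $C(B)$ onto the polynomials of degree less than $\ell$, and transport it by $S_v$ to a projection $\Pi_v$ on $C(B_v)$. Put
\[
\Delta_vu\coloneqq\sum_{i\in I}\1_{\K_{vi}}(\Pi_{vi}u-\Pi_vu).
\]
Summing over all words $v$ in order of length, we get for continuous $u$
\begin{equation}\label{eq:expansion}
\1_{\K_w}u=\1_{\K_w}\Pi_wu+\sum_v\Delta_{wv}u .
\end{equation}
For a finite measure $\omega$ on $\K$ let $\J_\omega(v)\coloneqq(\omega(\K_v)r_v^\varrho)^s$. Thus $\J_\nu(v)=\pi_v$.

\begin{lem}\label{lem:tree}
Let $\mathcal V$ be a set of words with $\card\{v\in\mathcal V:\J_\omega(v)>t\}\le b/t$ for all $t>0$. For $v\in\mathcal V$, let $u_v\in C(B_v)$ depend linearly on $f\in L^p$ and satisfy $\osc(u_v,B_v)\le c\,r_v^\alpha\inf_{B_v}f^*$. Then $R\colon L^p\to L^q_\omega$, $Rf\coloneqq\sum_{v\in\mathcal V}\Delta_vu_v$, satisfies
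\[
d_n(R)\le C\,c\,b^\sigma n^{-\kappa},\qquad n>0 .
\]
\end{lem}

\begin{proof}
The operator $\Delta_v$ annihilates polynomials of degree less than $\ell$. Expanding in a fixed polynomial basis, transported by $S_{vi}$, we write $\Delta_vu_v=\sum_j\lambda_{v,j}(f)\,r_v^{\rr}\phi_{v,j}$ with at most $C$ terms. Here $|\phi_{v,j}|\le\1_{\K_v}$, and
\[
|\lambda_{v,j}(f)|\le Cr_v^{-\rr}\osc(u_v,B_v)\le Cc\,\|f^*\|_{L^p(U_v)} .
\]
In particular, the series for $Rf$ converges absolutely and uniformly.

Let $R_k$ be the sum over those $v\in\mathcal V$ with $2^{-k-1}<\J_\omega(v)\le2^{-k}$. There are at most $2b2^k$ such words. They form at most $C$ antichains, since $\J_\omega(vi)\le r_i^{\varrho s}\J_\omega(v)$. So the sets $U_v$ have bounded overlap, and so do the sets $\K_v$. Therefore $f\mapsto(\lambda_{v,j}(f))$ has norm at most $Cc$ into $\ell_p$. The map $(\lambda_{v,j})\mapsto\sum\lambda_{v,j}r_v^{\rr}\phi_{v,j}$ from $\ell_q$ to $L^q_\omega$ has norm at most $C\max_v\omega(\K_v)^{1/q}r_v^{\rr}\le C2^{-k\sigma}$. Thus $R_k$ has size $(Cb2^k,Cc2^{-k\sigma})$. Words with $\J_\omega(v)=0$ do not contribute, and Lemma \ref{lem:disc} applies.
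\end{proof}

Let $T$ be the restriction of $T_\nu$ to $L^p(U)$. For a stopping set $P$ define $T_P\colon L^p(\R^m)\to L^q_\nu$ by
\[
T_Pf\coloneqq\sum_{w\in P}\1_{\K_w}\,g_{r_w}*(\1_{U_w}f).
\]
Since $g$ is radial, $(g_{r_w}*f)\circ S_w=r_w^\alpha\,g*(f\circ S_w)$. Also $\nu_w^{1/q}r_w^{\rr}=\pi_w^\sigma$. So, up to isometries and a summand of the domain on which $T_P$ vanishes,
\begin{equation}\label{eq:TP}
T_P=\bigoplus_{w\in P}\pi_w^\sigma\,T .
\end{equation}

\begin{prop}[Localisation]\label{prop:loc}
For every $\eps>0$ there is $C_\eps$ such that, for all stopping sets $P$ and all $n>0$,
\[
d_{n+C_\eps\card P}(T_\nu-T_P)\le\eps n^{-\kappa}.
\]
\end{prop}

\begin{proof}
We have $(T_\nu-T_P)f=\sum_{w\in P}\1_{\K_w}u_w$ with $u_w\coloneqq g*f-g_{r_w}*(\1_{U_w}f)$. Call a word $v$ \emph{bad} if $\dist(B_v,U^c)\le r_v/\eps$. By Lemma \ref{lem:osc} and the boundedness of $U$,
\[
\osc(u_w,B_{wv})\le c\,r_{wv}^\alpha\inf_{B_{wv}}f^* ,
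\]
with $c=C$ for all $v$, and with $c=C\eps$ if $v$ is not bad.

Consider the bad words with $2^{-k-1}<\pi_v\le2^{-k}$. Their cells have bounded overlap and lie in a neighbourhood of $U^c$ whose width tends to $0$ as $k\to\infty$. Since $\mu(U^c)=0$, the sum of their weights $\pi_v=\mu(\K_v)$ is at most $\eps$ for all $k\ge k_0(\eps)$. So there are at most $4\eps/t$ bad words with $t<\pi_v\le2^{-k_0}$, and
\[
\card\{wv:\ w\in P,\ v\text{ bad},\ \pi_v\le2^{-k_0},\ \pi_{wv}>t\}\le\sum_{w\in P}4\eps\pi_w/t=4\eps/t .
\]

Expand each $\1_{\K_w}u_w$ by \eqref{eq:expansion}. The initial terms and the terms with $\pi_v>2^{-k_0}$ have total rank at most $C_\eps\card P$. To the remaining bad terms we apply Lemma \ref{lem:tree} with $b=4\eps$ and $c=C$. To all other terms we apply it with $b=C$ and $c=C\eps$. This gives the bound $C(\eps^\sigma+\eps)n^{-\kappa}$, and we rename $\eps$.
\end{proof}

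\begin{lem}\label{lem:matrix}
For every $\delta>0$ there are conditional expectations $\E_1$ on $L^p(U)$ and $\E_2$ on $L^q_\nu$, with respect to finite partitions, such that $\widetilde T\coloneqq\E_2T\E_1$ satisfies
\[
d_{\delta N}\big((T-\widetilde T)^{\oplus N}\big)\le\delta N^{-\gamma}\qquad\text{for all }N\in\N .
\]
\end{lem}

\begin{proof}
By \eqref{eq:expansion} and the proof of Lemma \ref{lem:tree}, $T=T'+T''$, where $T'$ has finite rank, $T''=\sum_{k\ge k_0}R_k$, and $R_k$ has size $(C2^k,C2^{-k\sigma})$. Fix $\tau\in(\beta,\sigma)$. For $k\geq k_0$, the operator $R_k^{\oplus N}$ has size $(CN2^k,C2^{-k_0(\sigma-\tau)}2^{-k\tau})$. By Lemma \ref{lem:disc} we can choose $k_0$ such that $d_{\delta N/3}((T'')^{\oplus N})\le\delta N^{-\gamma}/3$ for all $N$. Conditional expectations are contractions, so the same bound holds for $\E_2T''\E_1$.

Let $J\coloneqq\rank T'$. For suitable partitions, $T'-\E_2T'\E_1$ is a sum of $2J$ operators $R$ of rank at most one and of arbitrarily small norm. Each $R^{\oplus N}$ has size $(N,\|R\|)$. Lemma \ref{lem:fin} with $n=\delta N/(6J)$ gives the same bound for this part.
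\end{proof}

The ranges of $\E_1$ and $\E_2$ are contractively complemented isometric copies of finite-dimensional $\ell_p$ and $\ell_q$ spaces. When computing widths of direct sums, we may therefore regard $\widetilde T$ as a matrix $\ell_p^k\to\ell_q^k$.

\section{Renewal theory and the Weyl laws}\label{sec:ren}

Let $\mathcal T\coloneqq(0,1)$ in the non-arithmetic case and $\mathcal T\coloneqq\{e^{-jh}:j\geq1\}$ in the arithmetic case. All parameters $t,t'$ belong to $\mathcal T$. Write $w^-$ for $w$ without its last letter. The stopping set $P_t\coloneqq\{w:\pi_w\le t<\pi_{w^-}\}$ satisfies $1/t\le\card P_t\le C/t$. Put
\[
F_t(x)\coloneqq t\card\{w\in P_t:\pi_w>xt\},\qquad x\geq0 .
\]
This function vanishes for $x\ge1$.

\begin{lem}\label{lem:renewal}
As $t\to0$, the functions $F_t$ converge uniformly to a non-increasing function $F$ that is positive on $[0,1)$.
\end{lem}

\begin{proof}
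The counting function in \eqref{eq:count} satisfies $\mathcal N(u)=\1_{\{u<1\}}+\sum_i\mathcal N(u/\pi_i)$. By the renewal theorem \cite[Chapter XI]{Fel}, $t\mathcal N(t)$ tends to some $c\in(0,\infty)$ along $\mathcal T$. For $0\le x\le1$,
\[
F_t(x)=t\sum_i\big(\mathcal N(t\max\{1,x/\pi_i\})-\mathcal N(t/\pi_i)\big).
\]
In the non-arithmetic case this converges uniformly to $c\sum_i(\min\{1,\pi_i/x\}-\pi_i)$. In the arithmetic case the same holds with $x>0$ rounded down to a power of $e^{-h}$.
\end{proof}

We compare direct sums as follows. Let $(a_i)$ and $(b_j)$ be finite families of positive numbers. If $\card\{i:a_i>x\}\le\card\{j:b_j>x\}$ for all $x>0$, there is an injection $i\mapsto j(i)$ with $a_i\le b_{j(i)}$. Hence, for any operator $R$ and all $n$,
\begin{equation}\label{eq:dom}
d_n\Big(\bigoplus_ia_i^\sigma R\Big)\le d_n\Big(\bigoplus_jb_j^\sigma R\Big).
\end{equation}

Put $\uD(R)\coloneqq\limsup_nn^\kappa d_n(R)$ and $\lD(R)\coloneqq\liminf_nn^\kappa d_n(R)$, and let $\D$ denote either of them. Optimising $d_n(A+R)\le d_{\vartheta n}(A)+d_{(1-\vartheta)n}(R)$ over $\vartheta\in(0,1)$ gives, whenever the quantities are finite,
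\begin{equation}\label{eq:pert}
\big|\D(A+R)^{1/(1+\kappa)}-\D(A)^{1/(1+\kappa)}\big|\le\uD(R)^{1/(1+\kappa)} .
\end{equation}

\begin{lem}\label{lem:order}
We have $0<\lD(T_\nu)\le\uD(T_\nu)<\infty$.
\end{lem}

\begin{proof}
The upper bound follows from \eqref{eq:count}, \eqref{eq:expansion} and Lemmas \ref{lem:osc} and \ref{lem:tree}.

For the lower bound we use bump functions, as in \cite{KW}. Choose $\chi\in C_c^\infty(U)$ with $\int\chi^2d\nu=1$. The map $(c_w)_{w\in P_t}\mapsto\sum_wc_wr_w^{\alpha-m/p}\chi\circ S_w^{-1}$ has norm at most $C$ from $\ell_p$ to $H^{\alpha,p}$. For integer $\alpha\ge0$ this holds because the supports are disjoint, and for other $\alpha$ it follows by complex interpolation. The map $u\mapsto(\nu_w^{1/q}\int\chi\cdot(u\circ S_w)\,d\nu)_{w\in P_t}$ has norm at most $\|\chi\|_\infty$ from $L^q_\nu$ to $\ell_q$. The composition of these maps with the embedding is diagonal, with entries $\pi_w^\sigma\ge C^{-1}t^\sigma$.

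For $n\in\N$, take the largest $t\le1/(2n)$ in $\mathcal T$. Then $d_n(T_\nu)\ge C^{-1}n^{-\sigma}d_n(\id_{2n})$, and Lemma \ref{lem:fin} completes the proof.
\end{proof}

For $x>0$, let $\overline\Theta(x)$ and $\underline\Theta(x)$ be the upper and lower limits of $t^{-\kappa}d_{x/t}(T_\nu)$ as $t\to0$. Both functions are non-increasing and comparable to $x^{-\kappa}$. Both satisfy
\begin{equation}\label{eq:scale}
\Theta(x/t)=t^\kappa\Theta(x),\qquad t\in\mathcal T .
\end{equation}

\begin{prop}\label{prop:key}
If $\star$ is of linear type, then $\overline\Theta(x')\le\underline\Theta(x)$ for all $0<x<x'$.
\end{prop}

\begin{proof}
Put $Z_t\coloneqq\bigoplus_{w\in P_t}(\pi_w/t)^\sigma T$. Let $\overline\Psi(x)$ and $\underline\Psi(x)$ be the upper and lower limits of $t^{-\gamma}d_{x/t}(Z_t)$. We first show that
\begin{equation}\label{eq:Psi}
\overline\Psi(x')\le\underline\Psi(x),\qquad0<x<x' .
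\end{equation}
Let $\delta>0$ satisfy $(x+2\delta)(1+\delta)<x'-\delta$. Define $\widetilde Z_t$ like $Z_t$, with $\widetilde T$ in place of $T$. By Lemma \ref{lem:matrix}, applied with a smaller parameter, we can choose $\widetilde T$ such that
\begin{equation}\label{eq:trunc}
d_{\delta/t}(Z_t-\widetilde Z_t)\le\delta t^\gamma\qquad\text{for all }t .
\end{equation}

By Lemma \ref{lem:renewal}, for all small $t$ and $t'$ we have $F_{t'}(y)\le(1+\delta)F_t(y/(1+\delta))$ for every $y>0$. With $M\coloneqq\lceil(1+\delta)t/t'\rceil$, \eqref{eq:dom} therefore gives
\begin{equation}\label{eq:copies}
d_n(\widetilde Z_{t'})\le(1+\delta)^\sigma d_n(\widetilde Z_t^{\oplus M}),\qquad n\geq0 .
\end{equation}
The operator $\widetilde Z_t$ is a direct sum of $\card P_t$ matrices of a fixed order. Apply Proposition \ref{prop:amp} with $\eta\le\delta$ so small that $\eta\card P_t\le\delta/t$ for all $t$. For every sufficiently small $t$ we get
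\[
\limsup_{M\to\infty}M^\gamma d_{(x+2\delta)M/t}(\widetilde Z_t^{\oplus M})\le(1+\delta)\,d_{(x+\delta)/t}(\widetilde Z_t)\le(1+\delta)\big(d_{x/t}(Z_t)+\delta t^\gamma\big).
\]
Keep $t$ fixed and let $t'\to0$. Then $Mt'\to(1+\delta)t$, so eventually $(x+2\delta)M/t\le(x'-\delta)/t'$. By \eqref{eq:trunc} and \eqref{eq:copies},
\[
\overline\Psi(x')\le(1+\delta)^{1+\sigma-\gamma}\big(t^{-\gamma}d_{x/t}(Z_t)+\delta\big)+\delta .
\]
Taking the lower limit in $t$ and letting $\delta\to0$ proves \eqref{eq:Psi}.

By \eqref{eq:TP} and Proposition \ref{prop:loc}, for every $\eps>0$ there is $c_\eps$ such that, for all $x,y>0$,
\[
\overline\Theta(x+y+c_\eps)\le\overline\Psi(x)+\eps y^{-\kappa},\qquad\underline\Psi(x+y+c_\eps)\le\underline\Theta(x)+\eps y^{-\kappa}.
\]
Together with \eqref{eq:Psi}, this gives $\overline\Theta(x+2y+2c_\eps+1)\le\underline\Theta(x)+2\eps y^{-\kappa}$. Replace $(x,y)$ by $(x/t,y/t)$ and use \eqref{eq:scale}. We obtain
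\[
\overline\Theta\big(x+2y+t(2c_\eps+1)\big)\le\underline\Theta(x)+2\eps y^{-\kappa}.
\]
Take $y=(x'-x)/3$, and take $t$ so small that the argument on the left is at most $x'$. Since $\eps$ is arbitrary, the assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
\emph{ad (3):} Proposition \ref{prop:key} gives $\overline\Theta(x)=\underline\Theta(x)$ at every continuity point of the monotone function $\underline\Theta$. Put $\Phi(y)\coloneqq e^{\kappa y}\underline\Theta(e^y)$, and use \eqref{eq:scale} and Lemma \ref{lem:order}.

\emph{ad (1):} Here $\overline\Theta(x)=x^{-\kappa}\uD(T_\nu)$ and $\underline\Theta(x)=x^{-\kappa}\lD(T_\nu)$. Proposition \ref{prop:key} gives $\uD(T_\nu)=\lD(T_\nu)$, and this value lies in $(0,\infty)$ by Lemma \ref{lem:order}. The rest of the proof applies to $\uD$ and $\lD$ separately and does not use the linear type.

The operator $T_{\psi\nu}$ has the same widths as $\psi^{1/q}T_\nu$. So we have to show that, for continuous $\varphi\ge0$,
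\begin{equation}\label{eq:weight}
\D(\varphi T_\nu)=a(\varphi)^\sigma\,\D(T_\nu),\qquad a(\varphi)\coloneqq\int\varphi^{1/\sigma}d\mu .
\end{equation}

First let $\varphi=\sum_{v\in P}\varphi_v\1_{\K_v}$, where $P$ is a stopping set and all $\varphi_v>0$. Put $a_v\coloneqq\varphi_v^{1/\sigma}\pi_v$, so that $\sum_va_v=a(\varphi)$. For fixed small $t$, consider the stopping set $P'\coloneqq\{vw:v\in P,\ w\in P_{t/a_v}\}$. Proposition \ref{prop:loc} gives $\uD(T_\nu-T_{P'})=0$. By \eqref{eq:pert} and \eqref{eq:TP},
\[
\D(\varphi T_\nu)=\D\Big(\bigoplus_{vw\in P'}(a_v\pi_w)^\sigma T\Big).
\]
The number of words $vw\in P'$ with $a_v\pi_w>xt$ is zero for $x\ge1$. Uniformly for $0\le x\le1$, it equals
\[
\sum_v\frac{a_v}tF_{t/a_v}(x)=\frac{a(\varphi)}t\big(F(x)+o(1)\big),\qquad t\to0 .
\]

Let $\widetilde\varphi$ be another such step function, with $a(\widetilde\varphi)=(1+\delta)^2a(\varphi)$ for some $\delta>0$. Carry out the same construction for $\widetilde\varphi$ with the parameter $(1+\delta)t$. The number of coefficients exceeding $xt$ is then
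\[
(1+\delta)\frac{a(\varphi)}t\big(F(x/(1+\delta))+o(1)\big).
\]
For small $t$ this is larger than the previous count for all $x\in[0,1]$. By \eqref{eq:dom}, $a(\varphi)<a(\widetilde\varphi)$ therefore implies $\D(\varphi T_\nu)\le\D(\widetilde\varphi T_\nu)$. Comparison with constant functions from both sides proves \eqref{eq:weight} for positive step functions. By \eqref{eq:pert} it extends to their uniform limits, and so to all continuous $\varphi\ge0$.

\emph{ad (2):} Now $s=\dim\K/(\dim\K+\varrho)$ and $\pi_i=\nu_i$. Hence $\mu=\nu$ and $\J_\omega(v)=\omega(\K_v)^s\nu_v^{1-s}$.

Fix a word $w$ and $u>0$, and put $A\coloneqq\J_\omega(w)/u$. The descendants $v$ of $w$ with $2^{-k-1}<\nu_v/\nu_w\le2^{-k}$ form at most $C$ antichains. Summing their $\nu$-masses, and separately their $\omega$-masses, shows that at most $C2^k\min\{1,(A2^{-k})^{1/s}\}$ of them satisfy $\J_\omega(v)>u$. Since $s<1$, the sum over $k$ is at most $CA$. By \eqref{eq:expansion} and Lemmas \ref{lem:osc} and \ref{lem:tree}, for every stopping set $P$,
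\begin{equation}\label{eq:borzov}
\uD(T_\omega)\le C\Big(\sum_{w\in P}\omega(\K_w)^s\nu(\K_w)^{1-s}\Big)^\sigma\le C\,\omega(\K)^{1/q}.
\end{equation}

Suppose that $\omega$ is singular with respect to $\nu$. For each $\eps>0$ there is a finite union $\Omega$ of cells with $\nu(\Omega)<\eps$ and $\omega(\K\setminus\Omega)<\eps$. By H\"older's inequality, for a suitable $P$ the sum in \eqref{eq:borzov} is at most $\omega(\K)^s\eps^{1-s}+\eps^s$. So $\uD(T_\omega)=0$.

For general $\omega$, \eqref{eq:pert} now gives $\D(T_\omega)=\D(\psi^{1/q}T_\nu)$. Choose positive step functions $\varphi_j\to\psi^{1/q}$ in $L^q_\nu$. Then $a(\varphi_j)\to\int\psi^sd\nu$, because $1/\sigma<q$. Applying \eqref{eq:borzov} to the measure $|\psi^{1/q}-\varphi_j|^q\nu$ gives $\uD((\psi^{1/q}-\varphi_j)T_\nu)\to0$. The assertion follows from \eqref{eq:weight} and \eqref{eq:pert}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
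Let $\K$ be a closed cube containing the support of $\omega$. Cut it into $2^m$ equal cubes, and cut one of these into $3^m$ equal cubes. This makes the normalised Lebesgue measure on $\K$ a self-similar measure with $s=m/(m+\varrho)$, whose weights $\pi_i$ take both values $2^{-m}$ and $6^{-m}$. We are therefore in the non-arithmetic case. Theorem \ref{thm:B} (2) gives the formula, with a constant that may depend on $\K$. The constants for two nested cubes agree, since both formulae apply to the Lebesgue measure on the smaller one. Hence the constant does not depend on $\K$.

For the periodic embedding take $\K=[0,1]^m$ and $U=(0,1)^m$. The embedding is isometric to $T_{\mathrm{per}}\colon L^p(U)\to L^q(U)$, $f\mapsto g*f_{\mathrm{per}}$, where $f_{\mathrm{per}}$ is the periodic extension of $f$. Lemma \ref{lem:osc} holds for $f_{\mathrm{per}}$ with the same proof, and $\|(f_{\mathrm{per}})^*\|_{L^p(U)}\le C\|f\|_{L^p(U)}$. These are the only facts about $f$ used in Proposition \ref{prop:loc}. Taking $P$ to consist of the empty word, we get $\uD(T_{\mathrm{per}}-T)=0$. By \eqref{eq:pert}, $\D(T_{\mathrm{per}})=\D(T)=\D(T_\nu)=C_\star$.
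\end{proof}

\end{document}
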